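\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Complete intersections and bireflections]
{Complete intersections and bireflections\\
for Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups whose fixed subrings are complete
intersections of type GK, for every cubic Artin-Schelter regular algebra
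of dimension three. This extends a theorem of Kirkman, Kuzmanovich and
Zhang on down-up algebras. We also show that their noncommutative form
of the Kac-Watanabe and Gordeev theorem fails in every dimension
$n\geq 4$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is about the problem of recognizing complete intersections in
noncommutative invariant theory. The base field $k$ is algebraically
closed of characteristic zero, and $i\in k$ is a square root of $-1$. The
letter $A$ denotes a noetherian Artin-Schelter regular (AS regular)
algebra generated in degree one, and $H$ a finite subgroup of its graded
automorphism group $\Aut(A)$.

If $A$ is commutative and $A^H$ is a complete intersection, then $H$ is
generated by bireflections, by Kac and Watanabe \cite{KW} and Gordeev
\cite{Go}. Kirkman, Kuzmanovich and Zhang \cite{KKZ3,KKZ4} introduced
noncommutative versions of these notions, recalled in Definition
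\ref{def1.1}, and compared the following conditions.
\begin{enumerate}
\item[(C1)] $A^H$ is a complete intersection of type GK.
\item[(C2)] $A^H$ is cyclotomic Gorenstein, and the bireflections in $H$
generate $H$.
\item[(C3)] $A^H$ is cyclotomic Gorenstein.
\end{enumerate}
Their main result concerns the down-up algebras
$$A(\alpha,\beta)=k\langle x,y\rangle/(x^2y-\alpha xyx-\beta yx^2,\;
xy^2-\alpha yxy-\beta y^2x),\qquad \beta\neq0 .$$
It involves two families of subgroups of $GL_2(k)$. With $\epsilon_n$ a
primitive $n$th root of unity, these are
\begin{align*}
Q_3&=\langle \diag(-1,1),\,\diag(\epsilon_n,\epsilon_n^{-1})\rangle
&&(n\geq3 \text{ odd}),\\
Q_4&=\langle\diag(-\epsilon_{4n},\epsilon_{4n}^{-1})\rangle &&(n\geq1).
\end{align*}

\begin{theorem}[{\cite[Theorem 0.3]{KKZ4}, \cite[Theorem 0.7]{KKZ3}}]
\label{thm0.1}
For $A=A(\alpha,\beta)$, conditions {\rm (C1)--(C3)} are equivalent. They
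hold exactly when $\det H\subset\{\pm1\}$ and $H$ is not conjugate in
$GL_2(k)$ to a group $Q_3$ or $Q_4$.
\end{theorem}

Two questions are raised in the introduction of \cite{KKZ4}: whether (C1)
implies (C2) for all AS regular algebras, and whether (C3) implies (C1).
Positive results on the first are known for $k_q[x_1,\dots,x_n]$ with
$q\neq\pm1$ and for generic three-dimensional Sklyanin algebras
\cite[Theorems 0.5 and 5.5]{KKZ3}; see also the survey \cite{Ki}. Later
work has treated regular fixed subrings under group coactions
\cite{CKZ,BR} and Auslander's theorem \cite{LZ}. As far as we know, the
first question has remained open, and Theorem \ref{thm0.1} has not been
extended to a larger class of algebras.

Call $A$ {\it cubic} if it has dimension three and two generators.
Down-up algebras are cubic, but they are special: their point schemes are
never smooth elliptic curves. Our first result removes the down-up
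hypothesis.

\begin{theorem}
\label{thm0.2}
Let $A$ be any cubic AS regular algebra and let $H$ be a finite subgroup
of $\Aut(A)\subset GL_2(k)$. Then {\rm (C1)}, {\rm (C2)} and {\rm (C3)}
are equivalent to each other and to the following condition.
\begin{enumerate}
\item[(C4)] $H$ has trivial homological determinant, $(\det g)^4=1$ for
all $g\in H$, and $H$ is not conjugate in $GL_2(k)$ to a group $Q_3$ or
$Q_4$.
\end{enumerate}
\end{theorem}

Two kinds of groups with trivial homological determinant appear here that
are absent for down-up algebras. Those with $\det H=\langle i\rangle$
always give complete intersections, and those with $3$ dividing
$|\det H|$ never do. Our second result answers the first question of
\cite{KKZ4} in the negative.

\begin{theorem}
\label{thm0.3}
For each $n\geq4$ there is a noetherian Koszul AS regular domain $A$, with
Hilbert series $(1-t)^{-n}$, and an automorphism $g\in\Aut(A)$ of order
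two such that
\begin{enumerate}
\item $A^g$ is a complete intersection of type GK, and
\item $Tr_A(g,t)=(1-t)^{4-n}(1+t^4)^{-1}$, so $g$ is not a bireflection.
\end{enumerate}
In particular, {\rm (C1)} does not imply {\rm (C2)}.
\end{theorem}

The second question also has a negative answer, already for $k[x,y,z]$
[Example \ref{ex5.5}]. So Theorem \ref{thm0.2} does not extend to the
quadratic algebras of dimension three. We do not decide whether (C1)
implies (C2) for those algebras. Our theorems concern complete
intersections of type GK, as in (C1), and make no claim about the
narrower class of classical complete intersections.

Section \ref{sec1} collects background. In Section \ref{sec2} we sort the
pairs $(A,H)$ with $A$ cubic into a few cases. Some reduce to Theorem
\ref{thm0.1}, and the others are handled by the results of Section
\ref{sec3}. Theorems \ref{thm0.2} and \ref{thm0.3} are proved in Sections
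\ref{sec4} and \ref{sec5}. The last section is independent of Sections
\ref{sec2}--\ref{sec4}.

\section{Preliminaries}
\label{sec1}

Algebras are connected graded and locally finite, and modules are graded
right modules. The Betti numbers of an $R$-module $N$ are
$\beta_j(N)=\dim\Tor^R_j(N,k)$. For $g\in\Aut(R)$ put
$Tr_R(g,t)=\sum_n\tr(g|_{R_n})t^n$. By Molien's theorem, the Hilbert
series $H_{R^H}(t)$ is the average of these series over $g\in H$.

\begin{definition}[\cite{KKZ3,KKZ4}]
\label{def1.1}
\begin{enumerate}
\item $R$ is a {\it complete intersection of type GK}, or a {\it gci}, if
$\Ext^*_R(k,k)$ has polynomial growth, that is, if $\beta_j(k)$ is bounded
by a polynomial in $j$.
\item $R$ is {\it cyclotomic} if $H_R(t)$ is a rational function whose
zeros and poles are roots of unity. It is {\it cyclotomic Gorenstein} if
it is also AS Gorenstein.
\item If $A$ has GK-dimension $n$, then $g\in\Aut(A)$ is a {\it
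bireflection} if $Tr_A(g,t)$ has a pole of order $n-2$ or $n-1$ at $t=1$.
\end{enumerate}
\end{definition}

The {\it twist} of $R$ by $\tau\in\Aut(R)$ is $R$ with the product
$u*v=u\,\tau^{\deg u}(v)$ \cite{Zh}. A {\it twisted monoid algebra} of a
graded monoid $\mathcal M$ is an algebra $\bigoplus_{m\in\mathcal M}R_m$
with $\dim R_m=1$ and $R_mR_{m'}=R_{mm'}$. The following tools are
standard.

\begin{lemma}
\label{lem1.2}
Let $H$ be a finite subgroup of $\Aut(R)$.
\begin{enumerate}
\item If $R/J$ is a gci and has bounded Betti numbers as an $R$-module,
then $R$ is a gci.
\item If $H$ fixes a regular normal element $\Omega$ of positive degree
and $(R/(\Omega))^H$ is a gci, then $R^H$ is a gci.
\item Suppose $R$ has an $H$-stable algebra filtration by graded
subspaces that is finite in each degree. If $(\gr R)^H$ is a gci, so is
$R^H$.
\item Every twist of a gci is a gci.
\item A twisted monoid algebra of $\mathcal M$ is a gci if and only if
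$k\mathcal M$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the spectral sequence
$\Tor^{R/J}_p(k,\Tor^R_q(R/J,k))\Rightarrow\Tor^R_{p+q}(k,k)$.

(2) Averaging over $H$ shows that $\Omega$ is normal in $R^H$ with
quotient $(R/(\Omega))^H$. Now apply (1).

(3) We have $\gr(R^H)=(\gr R)^H$. Filtering the bar complex shows that
the Betti numbers of $k$ over $R^H$ are at most those over $\gr(R^H)$;
see \cite[Proposition 6.4]{KKZ4}.

(4) Twisting gives an equivalence of graded module categories that
preserves $k$ and free modules \cite{Zh}.

(5) In degree $m$ the bar complex is the sum of the spaces
$R_{m_1}\otimes\cdots\otimes R_{m_j}$ with $m_1\cdots m_j=m$ and all
$m_l\neq1$. Multiplication identifies each with $R_m$, and the face maps
become identities. So the complex depends only on $\mathcal M$.
\end{proof}

From now until the end of Section \ref{sec4}, $A$ is cubic and
$V=A_1=kx\oplus ky$. Then $A$ is a noetherian Auslander regular domain
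\cite{ATV1,ATV2,Le}; in particular, no monomial is a relation. Let
$W\subset V^{\otimes3}$ be the space of relations. By \cite{AS},
$(V\otimes W)\cap(W\otimes V)$ is spanned by one element
$$w=xf_1+yf_2=f_1'x+f_2'y,$$
both $\{f_1,f_2\}$ and $\{f_1',f_2'\}$ are bases of $W$, and there is an
$\Aut(A)$-equivariant resolution
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
0\to kw\otimes A\to W\otimes A\to V\otimes A\to A\to k\to0 .
\end{equation}

Write $w=(x,y)M(x,y)^t$ with $M$ a $2\times2$ matrix over $V\otimes V$.
Regard its entries as forms on $\mathbb P^1\times\mathbb P^1$, with
affine coordinates $X$ and $Y$ equal to $x/y$ on the two factors. Let $E$
be the zero scheme of $\det M$. When $E$ is a curve, there are a regular
normal element $\Omega\in A_4$ and an isomorphism
\begin{equation}
\label{E1.2.2}\tag{E1.2.2}
A/(\Omega)\cong B(E,\sigma,\mathcal L)=\bigoplus_{n\geq0}
H^0(E,\mathcal L_n),\qquad
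\mathcal L_n=\bigotimes_{j=0}^{n-1}(\sigma^j)^*\mathcal L,
\end{equation}
where $\sigma\in\Aut(E)$ and $\mathcal L=\mathcal O_E(1,0)$ has degree
two \cite[Theorem 2]{ATV1}. The construction is natural: $\Aut(A)$ acts
on $(E,\mathcal L)$ through its diagonal action on
$\mathbb P^1\times\mathbb P^1$, commuting with $\sigma$.

We use $D:=A(0,1)$ as a reference algebra. The whole of $GL_2(k)$ acts on
$D$, with homological determinant $\det^2$ \cite[Lemmas 7.2 and
7.3]{KKZ4}.

\begin{lemma}
\label{lem1.3}
\begin{enumerate}
\item If $g\in\Aut(A)$ and $g(w)=hw$, then $h$ is the homological
determinant of $g$, and
$Tr_A(g,t)^{-1}=1-\tr(g)t+h\tr(g^{-1})t^3-ht^4$.
\item $A^H$ is AS Gorenstein if and only if $H$ fixes $w$.
\item If $H$ fixes $w$ and $\det H\subset\{\pm1\}$, then each of
{\rm (C2)} and {\rm (C3)} holds for $(A,H)$ if and only if it holds for
$(D,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
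(1) The formula follows from \eqref{E1.2.1}, as $W\cong V^*\otimes kw$.
Its leading term gives the homological determinant \cite[Lemma 2.6]{JoZ}.

(2) A cubic algebra has no quasi-reflections of finite order
\cite[Proposition 6.4]{KKZ1}. In the absence of quasi-reflections, $A^H$
is AS Gorenstein exactly when the homological determinant is trivial
\cite[Corollary 4.11]{KKZ2}.

(3) By (1) the trace series on $A$ and $D$ agree, and by (2) both fixed
subrings are AS Gorenstein.
\end{proof}

\section{Finite groups acting on cubic algebras}
\label{sec2}

Let $w_j$ be the component of $w$ of degree $j$ in $y$. Write $\bar H$
for the image of $H$ in $PGL_2(k)$. The scalar matrices that fix $w$ form
the group $\langle iI\rangle$, which is $Q_4$ with $n=1$.

\begin{lemma}
\label{lem2.1}
Let $g\in\Aut(A)$ be a non-scalar element of finite order that fixes $w$.
In a suitable eigenbasis of $g$, one of the following holds.
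\begin{enumerate}
\item[(i)] $\det g=\pm1$ and $w_1=w_3=0$.
\item[(ii)] $g=\diag(\zeta,-\zeta)$ with $\zeta^4=-1$, and $w=w_1+w_3$.
\item[(iii)] $g=\lambda\diag(1,\omega)$, with $\lambda^4=1$ and $\omega$
a primitive cube root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\diag(\lambda,\mu)$. If $w_j\neq0$ then $\lambda^{4-j}\mu^j=1$.
Since $\lambda\neq\mu$, no two consecutive components are nonzero. Hence
(i) holds if $w_2\neq0$. Suppose $w_2=0$. As $f_1\notin kx^3$, one of
$w_1,w_3$ is nonzero, and by symmetry we may assume $w_3\neq0$. Then
$w_4=0$. As $f_1\notin ky^3$, either $w_1\neq0$, which gives (ii), or
$w_0\neq0$, which gives (iii).
\end{proof}

\begin{proposition}
\label{pro2.2}
If $H$ fixes $w$ and $(\det g)^4\neq1$ for some $g\in H$, then $A^H$ is
not cyclotomic.
\end{proposition}

\begin{proof}
The element $g$ is of type (iii), so $g_0:=g^4=\diag(1,\omega)\in H$. By
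Lemma \ref{lem2.1}, $\det^4$ induces a character of $\bar H$ of order
three, and every element outside its kernel has order three. The list of
finite subgroups of $PGL_2(k)$ shows that $\bar H$ is the cyclic group
$C_3$ or the alternating group $\mathfrak A_4$. Let $m\in\{1,2,4\}$ be
the number of scalars in $H$. If $\bar H=\mathfrak A_4$ then $m\neq1$,
because $\mathfrak A_4$ does not embed in $GL_2(k)$.

Lemma \ref{lem1.3} gives $Tr_A(g_0,t)^{-1}=(1+\omega^2t)(1-\omega t^3)$,
so
$$\Theta:=Tr_A(g_0,t)+Tr_A(g_0^{-1},t)
=\frac{2-t+t^3-2t^4}{(1-t+t^2)(1+t^3+t^6)} .$$
An involution in $\bar H$ lifts to a matrix of trace zero, whose trace
series is $(1-t^4)^{-1}$. Let $[\,\cdot\,]_m$ select the terms of a
series whose exponents are divisible by $m$. By Molien's theorem,
$H_{A^H}(t)$ equals
$$\tfrac13\,[H_A(t)+\Theta]_m\qquad\text{or}\qquad
\tfrac1{12}\,[H_A(t)+3(1-t^4)^{-1}+4\Theta]_m$$
in the two cases, where $H_A(t)=(1-t)^{-2}(1-t^2)^{-1}$. Table 1 lists
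the results in terms of $z=t^m$ and
\begin{align*}
p_1&=1-2z+z^2+2z^3-3z^4+2z^5+z^6-2z^7+z^8,\\
p_2&=1-2z+3z^2-z^4+3z^6-2z^7+z^8,\\
p_3&=1+6z^2+4z^4+2z^5+4z^6+6z^8+z^{10},\\
p_4&=1-z-z^2+3z^3+z^4-3z^5+z^6+3z^7-z^8-z^9+z^{10}.
\end{align*}
$$\begin{array}{|c|c|c|c|}
\hline
\bar H&m&\text{numerator}&\text{denominator}\\
\hline
C_3&1&p_1&(1-z)^2(1-z^2)(1-z+z^2)(1+z^3+z^6)\\
C_3&2&(1+z)p_2&(1-z)^2(1-z^9)\\
C_3&4&p_3&(1-z)^2(1-z^9)\\
\mathfrak A_4&2&p_4&(1-z)(1-z^2)(1-z^9)\\
\mathfrak A_4&4&(1+z^2)p_2&(1-z)^2(1-z^9)\\
\hline
\end{array}$$
\begin{center}
Table 1: $H_{A^H}(t)$ when $H$ has an element of type (iii)
\end{center}

\medskip
Let $s_j(p)$ be the sum of the $j$th powers of the roots of $p$. Newton's
identities give
$$s_6(p_1)=-10,\quad s_3(p_2)=-10,\quad s_2(p_3)=-12,\quad s_8(p_4)=15.$$
Each exceeds the degree of the polynomial in absolute value. So each
polynomial has a root that is not a root of unity, and this root does not
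cancel against the denominator.
\end{proof}

To describe the remaining pairs we need some notation. For
$\nu\in k^\times$ let
$$S(\nu)=k\langle x,y\rangle/(x^2y-\nu yx^2,\;xy^2+\nu y^2x).$$
The single overlap $x^2y^2$ resolves, so $S(\nu)$ has the Hilbert series
of $D$. Now $D$ is the algebra of the monoid
$\langle x,y\mid x^2y=yx^2,\ xy^2=y^2x\rangle$, and it follows that
$S(\nu)$ is a twisted monoid algebra of the same monoid. Let $s$
interchange $x$ and $y$, let $P=\langle iI,\diag(1,-1),s\rangle$, a group
of order $16$, and put
$$w(a,b,c)=a(x^2y^2+xy^2x+y^2x^2+yx^2y)+b(xyxy+yxyx)+c(x^4+y^4).$$

\begin{lemma}
\label{lem2.3}
Suppose that {\rm (C4)} holds and $|H|>2$. In a suitable basis, one of the
following holds.
\begin{enumerate}
\item[(a)] $A$ is a down-up algebra.
\item[(b)] $H$ is diagonal and $\det H\subset\{\pm1\}$. For the
filtration by degree in $y$, $\gr A$ is a down-up algebra or some
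$S(\nu)$.
\item[(c)] $A=S(\pm i)$. The group $H$ has a subgroup
$\langle iI,\diag(\epsilon,\epsilon^{-1})\rangle$ of index two, and its
other elements are antidiagonal of determinant $\pm i$.
\item[(d)] $H=\langle\diag(\zeta,-\zeta)\rangle$ with $\zeta^4=-1$, and
$E$ is the curve
$$X^2Y^2+X^2-Y^2-1+\gamma XY=0,\qquad \gamma^2=-8.$$
\item[(e)] $w=w(a,b,c)$ and $-I\in H\subset P$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} We first examine the tensors with $w_1=w_3=0$:
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
\begin{aligned}
w={}&a_1x^2y^2+a_2xy^2x+a_3y^2x^2+a_4yx^2y\\
&+b_1xyxy+b_2yxyx+cx^4+c'y^4 .
\end{aligned}
\end{equation}
The parity of the degree in $y$ shows that $f_j'=\nu_jf_j$ with
$\nu_j\in k^\times$. In other words:
\begin{enumerate}
\item[($*$)] moving an initial $x$ (respectively, $y$) of a word to its
end multiplies its coefficient in $w$ by $\nu_1$ (respectively, $\nu_2$).
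\end{enumerate}

Suppose $c'=0$. The $a_j$ are nonzero, since otherwise $f_2\in kxyx$. By
($*$), $(\nu_1\nu_2)^2=1$ and $b_1=\nu_1\nu_2b_1$. Taking $a_1=1$, the
relations are
$$xy^2+b_1yxy+\nu_1y^2x+cx^3,\qquad x^2y+b_1xyx+\nu_2^{-1}yx^2 .$$
Deleting $cx^3$ gives $A(-b_1,-\nu_1)$ if $\nu_1\nu_2=1$, and $S(\nu_1)$
if $\nu_1\nu_2=-1$. This algebra maps onto $\gr A$ and has the same
Hilbert series, so it equals $\gr A$. It equals $A$ if $c=0$.

Suppose $cc'\neq0$. Then $\nu_1=\nu_2=1$, so $w_2=w(a,b,0)$ for some
$a,b$, and $w_2\neq0$ as $f_1\notin kx^3$. An antidiagonal matrix $h$
multiplies $w_2$ by $(\det h)^2$. Since $h$ also interchanges $kx^4$ and
$ky^4$, we obtain:
\begin{enumerate}
\item[($**$)] if an antidiagonal matrix $h$ fixes \eqref{E2.3.1}, then
either $c=c'=0$, or $cc'\neq0$ and $\det h=\pm1$.
\end{enumerate}

\smallskip\noindent
{\bf Step 2.} Let $A=S(\nu)$. Then
$w=x^2y^2+\nu xy^2x+\nu^2y^2x^2-\nu yx^2y$, and $E$ is the union of the
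four lines $X=0,\infty$ and $Y=0,\infty$. So every automorphism is
diagonal or antidiagonal. If $H$ is diagonal, (b) holds. If $h\in H$ is
antidiagonal, then $w=h(w)=(\det h)^2s(w)$, which forces
$(\det h)^2=\nu^2=-1$. Thus $h^2=\pm iI$. The diagonal elements of $H$
have determinant $\pm1$, so (c) holds.

From now on we assume that $A$ is neither a down-up algebra nor some
$S(\nu)$. By Step 1, $(c,c')\neq(0,0)$ whenever $w$ has the form
\eqref{E2.3.1}. By (C4), $H$ has a non-scalar element and has no element
of type (iii).

\smallskip\noindent
{\bf Step 3.} Suppose $H$ has an element $g$ of type (i). In its
eigenbasis, $g$ fixes $x^4$ or $y^4$. So its eigenvalues are distinct
fourth roots of unity with product $\pm1$, and $\tr g=0$. Thus all
non-scalar elements of $H$ have trace zero, and $\bar H$ is abelian of
exponent two. In an eigenbasis of $g$, each element of $H$ is therefore
diagonal or antidiagonal, and the diagonal ones lie in
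$\langle iI,\diag(1,-1)\rangle$.

If $cc'=0$, we may assume $c'=0$, and (b) holds by ($**$). Let
$cc'\neq0$. If $H$ is diagonal, rescale $y$ so that $c=c'$. Otherwise
rescale $y$ so that an antidiagonal element of $H$ becomes $\lambda s$.
Then $\lambda^4=1$ by ($**$), and so $c=c'$. In both cases $H\subset P$.
Every subgroup of $P$ of order greater than two contains $-I$, so (e)
holds.

\smallskip\noindent
{\bf Step 4.} Suppose $H$ has no element of type (i). Then it has an
element $g$ of type (ii). The subgroup of $H$ where $\det=\pm1$ is
$\langle iI\rangle=\langle g^2\rangle$, so $H=\langle g\rangle$. Rule
($*$) holds for $w=w_1+w_3$ by the same parity argument, and both
components are nonzero. After rescaling,
$$w=\sum_{j=0}^3\big(\alpha^jx^jyx^{3-j}+\delta^jy^jxy^{3-j}\big),\qquad
\alpha^3\delta=\alpha\delta^3=1 .$$
If $\delta=\alpha$, then $s$ fixes $w$. In the basis $x+y$, $x-y$ the
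tensor $w$ then has the form \eqref{E2.3.1}, while $g$ is antidiagonal of
determinant $\pm i$. This contradicts ($**$). Hence $\delta=-\alpha$,
$\alpha^4=-1$, and
\begin{align*}
\det M&=(\alpha Y+\alpha^2X)(\alpha^2Y-\alpha X)
-(\alpha^3XY+1)(XY-\alpha^3)\\
&=-\alpha^3\big(X^2Y^2+X^2-Y^2-1+2\alpha^{-3}(1+\alpha^2)XY\big).
\end{align*}
This is case (d).
\end{proof}

\section{Some complete intersections}
\label{sec3}

We establish the gci property for groups of order two, for free actions
on elliptic curves, and for certain actions on monomial quadrics.

\begin{lemma}
\label{lem3.1}
If $g\in\Aut(A)$ has order two and fixes $w$, then $A^g$ is a gci.
\end{lemma}

\begin{proof}
Write $A=R\oplus N$ for the even and odd parts under $g$. The ring $R$ is
noetherian and $N$ is a finitely generated $R$-module. The even part of
\eqref{E1.2.1} resolves $k$ by finitely many shifts of $R$ and $N$, so it
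suffices to bound $\beta_j(N)$. If $g=-I$, the odd part of \eqref{E1.2.1}
is
$$0\to N(-4)\to R(-3)^2\to R(-1)^2\to N\to0,$$
and the $\beta_j(N)$ are bounded. Otherwise we may take $g=\diag(1,-1)$,
and the odd part is
$$0\to N(-4)\to N(-3)\oplus R(-3)\to N(-1)\oplus R(-1)\to N\to0 .$$
The components of the two outer maps are the left multiplications by $x$
and $y$. Let $K$ be the image of the middle map and $\bar N=N/xN$.
Multiplication by $x$ is injective, so there are exact sequences
$$0\to R(-3)\to K\to\bar N(-3)\to0,\qquad 0\to K\to R(-1)\to\bar N\to0 .$$
Hence $\Tor_{j+1}^R(\bar N,k)\cong\Tor_j^R(\bar N,k)(-3)$ for $j\geq2$.
So for some constant $e$, every $\Tor_j^R(\bar N,k)$ has dimension at most
$e$ and lies in degrees at most $3j+e$.

Left multiplication by $x$ acts on the finite dimensional space
$\Tor_j^R(N,k)$. Its cokernel embeds in $\Tor^R_j(\bar N,k)$, so this
space has at most $e$ generators over $k[x]$. Its kernel contains the top
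degree component and is, after a shift by one, a quotient of
$\Tor^R_{j+1}(\bar N,k)$. Therefore $\beta_j(N)\leq e(3j+e+3)$.
\end{proof}

\begin{lemma}
\label{lem3.2}
Let $C$ be a smooth projective curve of genus one, $\tau\in\Aut(C)$, and
$\mathcal N$ a line bundle of degree $d\in\{1,2,4\}$. Then
$B=B(C,\tau,\mathcal N)$ is a gci.
\end{lemma}

\begin{proof}
For a coherent sheaf $\mathcal F$, consider the $B$-module
$\Gamma(\mathcal F)=\bigoplus_{n\geq0}H^0(\mathcal F\otimes\mathcal N_n)$.
We have
$\Gamma(\mathcal F)_{\geq1}\cong
\Gamma(\tau_*(\mathcal F\otimes\mathcal N))(-1)$.
For $e\geq1$, say that a module has {\it type $e$} if it is a shift of
$\Gamma(\mathcal F)$ for a line bundle $\mathcal F$ of degree $e$. Let
$b_j(e)$ be the supremum of $\beta_j$ over modules of type $e$, and let
$\pi_j$ be its supremum over the modules $\Gamma(\mathcal O_p)$,
$p\in C$. Riemann-Roch gives exact sequences
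\begin{gather*}
0\to B\to\Gamma(\mathcal O(p))\to\Gamma(\mathcal O_p)_{\geq1}\to0,\\
0\to\Gamma(\mathcal F(-p))\to\Gamma(\mathcal F)\to\Gamma(\mathcal O_p)\to0
\qquad(\deg\mathcal F\geq2).
\end{gather*}
So $b_j(1)\leq\pi_j+1$ and $b_j(e)\leq b_j(e-1)+\pi_j$ for $e\geq 2$.
Since $B_{\geq1}$ has type $d$, we get $\beta_{j+1}(k)\leq d\pi_j+1$. It
is enough to show that $\pi_0\leq2$ and $\pi_{j+1}\leq\pi_j+2$. Consider
the evaluation map $\rho:B\to\Gamma(\mathcal O_p)$, whose kernel is
$\Gamma(\mathcal O(-p))$.

Let $d=4$. A line bundle $\mathcal F$ of degree two has the pencil
sequence $0\to\mathcal F^{-1}\to\mathcal O^2\to\mathcal F\to0$. This
stays exact under $\Gamma$, and $\Gamma(\mathcal F^{-1})$ has type $2$.
Hence $b_j(2)\leq2$. As $\rho$ is onto with kernel of type $3$, we get
$\pi_{j+1}\leq b_j(3)\leq\pi_j+2$.

If $d=2$, or if $d=1$ and $\mathcal N\not\cong\mathcal O(p)$, then $\rho$
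is onto with kernel of type $1$. If $\mathcal N\cong\mathcal O(p)$, then
$\rho$ has kernel $B(-1)$ and cokernel $k(-1)$, and
$\beta_{j+1}(k)\leq b_j(1)$. In these cases
$\beta_{j+1}(\Gamma(\mathcal O_p))\leq b_j(1)+1\leq\pi_j+2$. In every
case $\Gamma(\mathcal O_p)$ has at most two generators.
\end{proof}

\begin{proposition}
\label{pro3.3}
Suppose $E$ is a smooth curve, $H$ fixes $w$, and $\bar H$ is a nontrivial
group of exponent two that acts freely on $E$. Then $A^H$ is a gci.
\end{proposition}

\begin{proof}
Let $B=A/(\Omega)$ as in \eqref{E1.2.2}, and let $g\in H$ be non-scalar.
Then $\tr g=0$, so $g$ has trace $1$ on $A_4$ by Lemma \ref{lem1.3}. The
bundle $\mathcal L_4$ descends to a bundle of degree four on the genus
one curve $E/\langle g\rangle$. So $g$ acts on the eight-dimensional
space $B_4$ as an involution with a four-dimensional fixed space, and has
trace $0$ there. It follows that $g(\Omega)=\Omega$. The scalars in $H$
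also fix $\Omega$.

Let $m\in\{1,2,4\}$ be the number of scalars in $H$. Then $\bar H$ acts
on $\mathcal L_m$, which descends to a bundle $\mathcal N$ on $E/\bar H$
of degree $2m/|\bar H|\in\{1,2,4\}$. We have
$B^H=B(E/\bar H,\tau,\mathcal N)$, with $\tau$ induced by $\sigma^m$. Now
apply Lemmas \ref{lem3.2} and \ref{lem1.2}(2).
\end{proof}

Let $\Sigma$ be the commutative monoid on $p_1,p_2,r_1,r_2$ with the one
relation $p_1p_2=r_1r_2$. The second Veronese subring $D^{(2)}$ is
$k\Sigma$, with
\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
p_1=x^2,\qquad p_2=y^2,\qquad r_1=xy,\qquad r_2=yx .
\end{equation}
The next lemma plays the role of the explicit computations in
\cite[Example 5.9]{KKZ4}.

\begin{lemma}
\label{lem3.4}
Let a finite group $H$ act on a twisted monoid algebra $T$ of $\Sigma$,
fixing $p_1p_2$. Suppose that a subgroup $H_0$ of index two acts on each
of the four generators by scalars, and that $h\in H\setminus H_0$
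interchanges $kp_1$ with $kp_2$ and $kr_1$ with $kr_2$. Suppose also
that, for all $j,l$, the monomial $p_j^ar_l^b$ is fixed by $H_0$ exactly
when $(a,b)\in L$, where, for some $m,n\geq1$,
$$L=m\mathbb N\times n\mathbb N\qquad\text{or}\qquad
L=\{(ma,nb): a,b\in\mathbb N,\ a+b\text{ even}\}.$$
Then $T^H$ is a gci.
\end{lemma}

\begin{proof}
The element $p_1p_2$ is regular and normal, and $\bar T=T/(p_1p_2)$ has
the monomials $p_j^ar_l^b$ as a basis. By Lemma \ref{lem1.2}(2) it
suffices to treat $R=\bar T^H$. This algebra is spanned by $1$ and the
nonzero elements $[u]=u+h(u)$, where $u\neq1$ is a monomial fixed by
$H_0$.

For $l=1,2$, let $J_l$ be the span of the $[p_1^ar_l^b]$ with
$(a,b)\in L$ and $ab>0$. It is an ideal of $R$, and $J_1J_2=J_2J_1=0$.
Put $\theta_l=[p_1^mr_l^n]$. For $0\neq(a,b)\in L$, the product
$\theta_l[p_1^ar_l^b]$ is a nonzero multiple of $[p_1^{a+m}r_l^{b+n}]$.
The points of $L$ with $ab>0$ are exactly those of $(m,n)+L$. Hence
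$\theta_lR=J_l$, and the right annihilator of $\theta_l$ is $J_{3-l}$.
Omitting shifts, we obtain a resolution
$$\cdots\xrightarrow{\theta_1}R\xrightarrow{\theta_2}R
\xrightarrow{\theta_1}R\to R/J_1\to0 .$$
Projection to $\bar T/(p_2,r_1)$ identifies $R/J_1$ with the span of the
$p_1^ar_2^b$, $(a,b)\in L$, a twisted monoid algebra of $L$. Since $kL$ is
a commutative polynomial ring or hypersurface, Lemma \ref{lem1.2}(1,5)
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The implication (C1)$\Rightarrow$(C3) holds for every noetherian
Auslander regular algebra \cite[Theorem 3.4]{KKZ3}, and
(C2)$\Rightarrow$(C3) is trivial.

Assume (C3). Then $H$ fixes $w$ by Lemma \ref{lem1.3}(2), and $\det^4=1$
on $H$ by Proposition \ref{pro2.2}. The groups $Q_3$ and $Q_4$ are
excluded by Lemma \ref{lem1.3}(3) and Theorem \ref{thm0.1}. So (C4)
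holds.

Assume (C4). If $\det H\subset\{\pm1\}$, then (C2) follows from Lemma
\ref{lem1.3}(3) and Theorem \ref{thm0.1}. Otherwise $H$ is generated by
its elements of determinant $\pm i$. By Lemmas \ref{lem2.1} and
\ref{lem1.3}(1) these have trace series $(1-t^4)^{-1}$, so they are
bireflections. Since (C1) implies (C3), it remains only to prove (C1).
By Lemma \ref{lem3.1} we may assume $|H|>2$, and we go through the cases
of Lemma \ref{lem2.3}.

\medskip\noindent
{\bf Cases (a) and (b).} Case (a) is Theorem \ref{thm0.1}. In case (b) it
suffices to treat $(\gr A)^H$, by Lemma \ref{lem1.2}(3). If $\gr A$ is a
down-up algebra, Theorem \ref{thm0.1} applies. If $\gr A=S(\nu)$, then
$(\gr A)^H$ is a twisted monoid algebra of the monoid whose algebra is
$D^H$. Apply Theorem \ref{thm0.1} and Lemma \ref{lem1.2}(5).

\medskip\noindent
{\bf Case (c).} Here $A^H=T^H$, where $T=A^{(2)}$ is a twisted monoid
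algebra of $\Sigma$ with the generators \eqref{E3.3.1}. The group $H$
fixes $x^2y^2$, since an antidiagonal element sends it to
$-y^2x^2=x^2y^2$. Let $m$ be the order of $\epsilon^2$. The diagonal
subgroup fixes $p_j^ar_l^b$ exactly when $m$ divides $a$ and $a+b$ is
even. So Lemma \ref{lem3.4} applies, with $L$ of the first form and $n=2$
if $m$ is even, and of the second form and $n=1$ if $m$ is odd.

\medskip\noindent
{\bf Case (d).} The equation of $E$ is quadratic in $Y$ with discriminant
$-4(X^4+1)$. This has four distinct roots, so $E$ is smooth. The fixed
points of $\bar H$ on $\mathbb P^1\times\mathbb P^1$ are the four points
with $X,Y\in\{0,\infty\}$, and none lies on $E$. Apply Proposition
\ref{pro3.3}.

\medskip\noindent
{\bf Case (e).} The substitutions $(x,y)\mapsto(x,iy)$ and
$(x,y)\mapsto(x+y,x-y)/\sqrt2$ normalize $P$. Together they permute the
three involutions of $\bar P$ transitively. They change $(a,b,c)$ to
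$$(-a,-b,c)\qquad\text{and}\qquad
\Big(\frac{c-b}2,\ \frac{b+c}2-a,\ \frac{b+c}2+a\Big).$$

Suppose first that no sequence of these substitutions makes $abc=0$. Then
$a$, $b$, $c$, $b\pm c$ and $2a\pm b\pm c$ are all nonzero. The curve $E$
is
$$ac(X^2Y^2+1)-ab(X^2+Y^2)+(c^2-b^2)XY=0 .$$
Its discriminant in $Y$ is
$$4a^2bc(X^4+1)+\big((c^2-b^2)^2-4a^2(b^2+c^2)\big)X^2 .$$
This has four distinct roots, because $abc\neq0$ and
$(c^2-b^2)^2\neq4a^2(b\pm c)^2$. So $E$ is smooth, and it avoids the four
fixed points of $\diag(1,-1)$. The same is true after any of the
substitutions, so $\bar P$ acts freely on $E$. Proposition \ref{pro3.3}
applies.

We may now assume $abc=0$. If $c=0$, then $A$ is a down-up algebra.

Let $b=0$, so that $a\neq0$. The twist $A'$ of $A$ by $s$ has the
relations $a(x^2y+yx^2)+c\,xyx$ and $a(xy^2+y^2x)+c\,yxy$. So
$A'=A(-c/a,-1)$, and $P$ acts on $A'$. As $s^2=1$, we have
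$A'^{(2)}=A^{(2)}$. For $g\in P$ we have $gs=\pm sg$, and hence
$g(u*v)=\pm g(u)*g(v)$ for $u,v\in V$. Thus the action of $g$ on $A^{(2)}$
is that of $g$ or $ig$ on $A'^{(2)}$. Since $-I\in H$, it follows that
$A^H=A'^{H'}$ for a subgroup $H'\subset P$. We have already seen that
$A^H$ is cyclotomic Gorenstein, so it is a gci by Theorem \ref{thm0.1}
applied to $(A',H')$.

Finally let $a=0$. The relations are $xyx=qy^3$ and $yxy=qx^3$ with
$q\neq0$, and they imply $x^4=y^4$. Give $A_2$ degree one, and let $T$ be
the twist of $A^{(2)}$ by $s$. The generators \eqref{E3.3.1} satisfy
\begin{gather*}
r_1*r_2=r_2*r_1=q\,p_1*p_2=q\,p_2*p_1=qx^4,\\
p_j*r_j=q\,r_j*p_j,\qquad r_{3-j}*p_j=q\,p_j*r_{3-j}\qquad(j=1,2).
\end{gather*}
Since $T$ has the Hilbert series of $k\Sigma$, it is a twisted monoid
algebra of $\Sigma$. The action of $H$ on $A^{(2)}$ commutes with $s$. So
$H$ acts on $T$, fixing $p_1*p_2$, and $T^H$ is a twist of $A^H$. By Lemma
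\ref{lem1.2}(4) it suffices to treat $T^H$. If $H$ is diagonal, compare
$T^H$ with $D^H$ as in case (b). Otherwise, note that a diagonal element
of $H$ acts by one sign on $p_1,p_2$ and by one sign on $r_1,r_2$. So $L$
is the preimage in $\mathbb N^2$ of a subgroup of $(\mathbb Z/2)^2$. All
five possibilities are allowed in Lemma \ref{lem3.4}, which completes the
proof.
\end{proof}

\section{Proof of Theorem \ref{thm0.3}}
\label{sec5}

In this section $A$ is generated by $x_1,\dots,x_4$ subject to
\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
\begin{aligned}
x_1x_2&=x_3^2,&\qquad x_1x_4&=i\,x_4x_2,&\qquad x_1x_3&=-x_2x_4,\\
x_2x_1&=x_4^2,& x_2x_3&=i\,x_3x_1,& x_3x_2&=x_4x_1 .
\end{aligned}
\end{equation}
Let $g$ be the involution that interchanges $x_1$ with $x_2$ and $x_3$
with $x_4$. Dropping the coefficients in \eqref{E5.0.1} gives a monoid
$\mathcal M$ studied by Jespers and Okni\'nski \cite{JO}.

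\begin{lemma}
\label{lem5.1}
$A$ is a noetherian Koszul AS regular domain with Hilbert series
$(1-t)^{-4}$.
\end{lemma}

\begin{proof}
Abbreviate words by their subscripts. Let $r$ be the involution on words
of length two that interchanges the two sides of each relation and fixes
$11$, $22$, $34$, $43$. Let $r_1,r_2$ be its two extensions to words of
length three. Their orbits are the following sets and their images under
$g$:
\begin{gather*}
\{111\},\quad\{343\},\quad\{112,133,243\},\quad\{113,124,334\},\quad
\{114,142,422\},\\
\{341,332,122\},\quad\{342,314,234\},\quad\{344,321,411\},\\
\{123,333,312,232,241,131\},\quad\{121,331,323,413,424,144\}.
\end{gather*}
On each orbit $r_1r_2r_1=r_2r_1r_2$. Each pair of distinct letters is the
pair of last letters of exactly one relation, and each letter ends
exactly one word fixed by $r$. By \cite[Theorem 1.3]{GV} and its proof,
$\mathcal M$ is therefore of $I$-type. That is, its left Cayley graph is
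the grid $\mathbb N^4$, and the six unit squares starting at each vertex
are labelled by the six relations. The six increasing paths across a
three-dimensional unit cube spell an orbit of size six.

The coefficients in \eqref{E5.0.1} define a $k^\times$-valued $2$-cochain
on this cubical complex. It is a cocycle, because the coefficients
multiply to $1$ around each orbit of size six:
\begin{align*}
x_1x_2x_3&=x_3^3=x_3x_1x_2=-ix_2x_3x_2=-ix_2x_4x_1\\
&=ix_1x_3x_1=x_1x_2x_3,\\
x_1x_2x_1&=x_3^2x_1=-ix_3x_2x_3=-ix_4x_1x_3=ix_4x_2x_4\\
&=x_1x_4^2=x_1x_2x_1,
\end{align*}
and likewise after applying $g$. The complex is contractible, so the
cocycle is the coboundary of a function on edges. Use this function to
rescale the left regular action of the $x_j$ on $k\mathcal M$. The result
is a representation of $A$ in which no word acts as zero. Hence $A$ is a
twisted monoid algebra of $\mathcal M$, and has the stated Hilbert series.

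A twisted monoid algebra of a monoid of $I$-type is a noetherian, Koszul,
Auslander regular domain \cite[Theorem 1.4 and Corollary 1.5]{GV}. It is
then AS regular by \cite[Theorem 6.3]{Le}.
\end{proof}

Let $\Lambda$ be the quadratic dual of $A$, with generators $\xi_j$ dual
to the $x_j$. It is a Frobenius algebra \cite{Sm} with Hilbert series
$(1+t)^4$. Write $\Lambda=\Lambda^+\oplus\Lambda^-$ for its even and odd
parts under $g$.

\begin{lemma}
\label{lem5.2}
We have $\Lambda^+\cong C/(F_+,F_-)$, where
$C=k\langle u,v\rangle/(u^2+v^2)$ and $F_+,F_-$ is a regular sequence of
normal elements of degree three. Moreover $Tr_A(g,t)=(1+t^4)^{-1}$.
\end{lemma}

\begin{proof}
The relations of $\Lambda$ are
$\xi_1^2=\xi_2^2=\xi_3\xi_4=\xi_4\xi_3=0$ and
\begin{align*}
\xi_3^2&=-\xi_1\xi_2,&\xi_4\xi_2&=-i\xi_1\xi_4,&\xi_2\xi_4&=\xi_1\xi_3,\\
\xi_4^2&=-\xi_2\xi_1,&\xi_3\xi_1&=-i\xi_2\xi_3,&\xi_4\xi_1&=-\xi_3\xi_2 .
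\end{align*}
So $\Lambda_2^+$ has the basis $\xi_1\xi_2+\xi_2\xi_1$, $\xi_1\xi_3$,
$\eta:=\xi_1\xi_4+\xi_2\xi_3$. Words in one orbit of
$\langle r_1,r_2\rangle$ are proportional in $\Lambda$, and they vanish
unless the orbit has size six. Hence $\xi_3^3$, $\xi_4^3$,
$\xi_1\xi_2\xi_1$, $\xi_2\xi_1\xi_2$ form a basis of $\Lambda_3$. The
element $\xi_3^3$ is proportional to $\xi_1\xi_3\xi_1$ and to
$\xi_3\xi_1\xi_2$, so $\xi_3^3\xi_j=0$ for $j\neq3$. As $\Lambda$ is
Frobenius, $\xi_3^4\neq0$. Moreover $\xi_3^4=i(\xi_3\xi_2)^2$ is fixed by
$g$. Thus
$$H_{\Lambda^+}(t)=1+2t+3t^2+2t^3+t^4=(1-t^3)^2(1-t)^{-2}.$$
It follows that $Tr_\Lambda(g,t)=1+t^4$, and the Koszul resolution gives
$Tr_A(g,t)=(1+t^4)^{-1}$.

Put $u=\xi_1+\xi_2$ and $v=\xi_3+\xi_4$. Then
\begin{gather*}
u^2=-v^2=\xi_1\xi_2+\xi_2\xi_1,\qquad uv=2\xi_1\xi_3+\eta,\qquad
vu=-i\eta,\\
u^3=\xi_1\xi_2\xi_1+\xi_2\xi_1\xi_2,\qquad v^3=\xi_3^3+\xi_4^3,\qquad
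v^4=2\xi_3^4 .
\end{gather*}
So $C$ maps onto $\Lambda^+$. Since $u\eta=-v^3$ and $\eta v=-u^3$, the
kernel contains $F_1=uvu-iv^3$ and $F_2=vuv-iu^3$.

The algebra $C$ is an AS regular domain of dimension two, in which
$z=u^2$ is central. In $C$ we have
\begin{align*}
uF_1&=-F_2v=z(vu+iuv),& vF_1&=F_2u=vuvu-iz^2,\\
vF_2&=-F_1u=-z(uv+ivu),& uF_2&=F_1v=uvuv-iz^2 .
\end{align*}
Hence $F_\pm=F_1\pm iF_2$ satisfies $uF_\pm=\pm iF_\pm v$ and
$vF_\pm=\mp iF_\pm u$, and is normal. The same equations show that
$zuv=zvu=0$ in $C/(F_+,F_-)$, that this quotient is spanned by $z^2$ in
degree four, and that it vanishes in degree five. It has dimension at
most nine, so it equals $\Lambda^+$. The element $F_+$ is regular in $C$,
and the Hilbert series of $\Lambda^+$ shows that $F_-$ is regular modulo
$F_+$.
\end{proof}

The next lemma passes from $\Lambda^+$ to $A^g$. Its proof uses the usual
Koszul duality functor \cite{BGS}.

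\begin{lemma}
\label{lem5.3}
Let $b_{j,n}=\dim\Tor_j^{\Lambda^+}(\Lambda^-,k)_n$. Then
$$\dim\Tor^{A^g}_m(k,k)\leq\dim\Lambda_m+
\sum_{n+e-j-1=m}b_{j,n}\dim\Lambda_e .$$
\end{lemma}

\begin{proof}
All modules in this proof carry a parity compatible with that of $A$ or
$\Lambda$. For a finite dimensional $\Lambda$-module $N$, let $K(N)$ be
$N^*\otimes A$ with differential
$\phi\otimes a\mapsto\sum_l\xi_l\phi\otimes x_la$. This is a complex of
free $A$-modules, and $K(\Lambda)$ is the Koszul resolution of $k$.

Let $G_\bullet\to\Lambda^-$ be a minimal free resolution over
$\Lambda^+$, and declare each $G_j$ to be odd. Put $U_0=\Lambda$ and
$U_{j+1}=G_j\otimes_{\Lambda^+}\Lambda$. These form a complex $U$ of free
$\Lambda$-modules, where $U_1\to U_0$ is induced by
$G_0\to\Lambda^-\subset\Lambda$. The odd part of $U$ is the exact complex
$G_\bullet\to\Lambda^-\to0$.

Let $\mathbb X$ be the total complex of $K(U_0)\to K(U_1)\to\cdots$, with
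$((U_j)_n)^*\otimes A$ in homological degree $n-j$. Since $U_j$ lies in
degrees at least $j$, the complex $\mathbb X$ vanishes in negative
homological degrees and is finite dimensional in each internal degree.
For $j\geq1$, $U_j$ is free on odd generators, so the homology of $K(U_j)$
is odd. Therefore the even part of $\mathbb X$ has homology $k$,
concentrated in degree zero.

On the other hand, the homology of $\mathbb X\otimes_Ak=U^*$ is even. So,
after removing a contractible direct summand, $\mathbb X$ becomes a
minimal complex of free $A$-modules with even generators. Its even part
is then a free resolution of $k$ over $A^g$. The rank of its $m$th term is
at most the rank of $\mathbb X_m$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Let $F$ be a regular normal element of degree three in an algebra $R$,
and let $N$ be an $R/(F)$-module. Change of rings gives exact sequences
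$$\Tor_j^R(N,k)\to\Tor_j^{R/(F)}(N,k)\to\Tor_{j-2}^{R/(F)}(N,k)(-3).$$
Apply this twice, using Lemma \ref{lem5.2}. Coefficientwise,
$$\sum_{j,n}b_{j,n}s^jt^n\leq\frac{\Phi(s,t)}{(1-s^2t^3)^2}
=\Phi(s,t)\sum_{l\geq0}(l+1)s^{2l}t^{3l},$$
where $\Phi$ is the generating function of $\Tor^C(\Lambda^-,k)$. This is
a polynomial, since $C$ is noetherian of global dimension two. The $l$th
term of the sum contributes only to pairs $(j,n)$ with $n-j-l$ in a fixed
finite set. Lemma \ref{lem5.3} therefore gives
$\dim\Tor_m^{A^g}(k,k)=O(m)$, and $A^g$ is a gci. With Lemmas
\ref{lem5.1} and \ref{lem5.2}, this proves the theorem for $n=4$. For
$n>4$, adjoin $n-4$ central variables fixed by $g$ and use Lemma
\ref{lem1.2}(2).
\end{proof}

\begin{remark}
For $n=4$, Molien's theorem gives
$$H_{A^g}(t)=\frac{(1-t+t^2)^2}{(1-t)^4(1+t^4)} .$$
Li and Zhu \cite[Theorem 1.1]{LZ} bound the GK-dimension of
$(A\#k\langle g\rangle)/(1+g)$ by the order of the pole of $Tr_A(g,t)$ at
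$t=1$. Here this quotient is therefore finite dimensional, which is the
noncommutative analogue of acting freely away from the origin. So $g$ is
not a bireflection in this geometric sense either.
\end{remark}

We end with an example in which (C3) holds but (C1) and (C2) fail. It is
elementary and may be known in commutative invariant theory.

\begin{example}
\label{ex5.5}
Let $H=\langle\diag(i,1,1),\omega I\rangle$ act on $k[x,y,z]$, where
$\omega$ is a primitive cube root of unity. The fixed subring $R$ consists
of the invariants of $k[x^4,y,z]$ under multiplication of all three
generators by $\omega$. This map has determinant one, so $R$ is
Gorenstein. Over $k[x^{12},y^3,z^3]$ it has a basis consisting of the
$x^{4a}y^bz^c$ with $0\leq a,b,c\leq2$ and $3\mid a+b+c$. Hence
$$H_R(t)=\frac{(1+t^3+t^6)^2}{(1-t^3)^2(1-t^{12})},$$
and (C3) holds. But the elements of $H$ that have $1$ as an eigenvalue all
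lie in $\langle\diag(i,1,1)\rangle$, so (C2) fails. By \cite{KW,Go}, $R$
is not a complete intersection, and being commutative it is not a gci
\cite[Lemma 1.8]{KKZ3}.
\end{example}

\end{document}
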